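# A short proof of the equidistribution of common perpendiculars under equilibrium states

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note concerns the long geodesic arcs, weighted by a potential, that join two convex subsets of a negatively curved space perpendicularly. We give a new proof of the main equidistribution theorem of the book [BPP] by Broise-Alamichel, Parkkonen and Paulin. A single argument treats manifolds and trees.

The idea of deducing such results from the mixing of the geodesic flow is due to Margulis [Mar]. The closest predecessors of the theorem deal with

- two points in a CAT(−1) space, without potential (Roblin [Rob, Théo. 4.1.1]),
- two points in a manifold, with a potential (Paulin–Pollicott–Schapira [PPS, Theo. 9.1]),
- two convex subsets of a manifold (Parkkonen–Paulin [PP2]), using the skinning measures of [OS] and [PP1].

Let $X$ be a geodesically complete proper CAT(−1) space and $\Gamma$ a nonelementary discrete group of isometries of $X$. Let $\check{\mathcal G}X$ be the space of continuous maps $\mathbb R\to X$ that are isometric on a closed interval and locally constant outside it, with the compact-open topology. It contains the space $\mathcal GX$ of geodesic lines, on which the geodesic flow $(\mathsf g^t)$ acts. A *potential* is a continuous $\Gamma$-invariant function $\widetilde F$ on the space $T^1X$ of germs of geodesic lines. We denote its critical exponent by $\delta$ and its Gibbs measure on $\Gamma\backslash\mathcal GX$ by $m_F$. The Gibbs and skinning measures are recalled in Section 3.

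Let $\mathcal D^\pm=(D^\pm_i)_{i\in I^\pm}$ be families of nonempty proper closed convex subsets of $X$ that are *equivariant*, meaning $\gamma D_i^\pm=D^\pm_{\gamma i}$. Write $i\sim i'$ if $i'\in\Gamma i$ and $D^\pm_i=D^\pm_{i'}$. We assume that the families are *locally finite*: a compact set meets $D^\pm_i$ for only finitely many classes of $i$.

If $D^-_i$ and $D^+_j$ have disjoint closures in $X\cup\partial_\infty X$, the shortest arc $\alpha_{i,j}$ from the first to the second is their *common perpendicular*. Its length is $\lambda_{i,j}$. Its parametrisations that start and end at time $0$ are $\alpha^-_{i,j}$ and $\alpha^+_{i,j}$ respectively, both in $\check{\mathcal G}X$.

**Theorem 1.1** ([BPP, Theo. 11.1]). *Let $X$ be a proper $\mathbb R$-tree without terminal points, or a complete simply connected Riemannian manifold with pinched sectional curvature at most $-1$. Let $\widetilde F$ be a bounded potential, Hölder-continuous in the manifold case. Suppose that $0<\delta<+\infty$ and that $m_F$ is finite and mixing. Then, for the weak-star convergence on $\check{\mathcal G}X\times\check{\mathcal G}X$,*
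$$
\lim_{t\to+\infty}\ \delta\,\|m_F\|\,e^{-\delta t}
\sum_{\substack{i\in I^-/\sim,\ j\in I^+/\sim,\ \gamma\in\Gamma\\ \overline{D^-_i}\cap\overline{D^+_{\gamma j}}=\emptyset,\ \lambda_{i,\gamma j}\le t}}
e^{\int_{\alpha_{i,\gamma j}}\widetilde F}\ \Delta_{\alpha^-_{i,\gamma j}}\otimes\Delta_{\alpha^+_{\gamma^{-1}i,j}}
=\widetilde\sigma^+_{\mathcal D^-}\otimes\widetilde\sigma^-_{\mathcal D^+}.
$$

Our proof works in every CAT(−1) space as above, provided that $(x,y)\mapsto\int_x^y\widetilde F$ is uniformly continuous.

The proofs in [PP2] and [BPP] thicken the normal bundles by strong stable and unstable balls. They disintegrate the Gibbs measure, normalise by the masses of the balls, and estimate the intersections of the thickenings as a small parameter tends to $0$. Trees and manifolds are handled separately, and in manifolds one must control how the mass of a ball depends on its centre and radius. Recent work such as [PP3] still relies on this method, and we know of no other proof in this generality.

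None of these constructions is needed here. We apply mixing to test functions that are products in Hopf's coordinates, divided by the density of the Gibbs measure. The densities then combine, and the contribution of each $\gamma\in\Gamma$ is given by an exact formula (Lemma 4.2). The north–south dynamics of $\Gamma$ shows that this contribution is asymptotic to that of the corresponding common perpendicular (Lemma 4.3).

Unfolding a correlation into a sum over $\Gamma$ comes from [Mar] and [Rob]. Product sets in Hopf's coordinates and north–south dynamics are used for orbit points and fixed points in [Sam] and [BCZZ]. The related idea of correcting orbital distances by functions of the endpoints appears in [Hon]. Our contribution is the choice of test functions adapted to the convex sets, with the resulting formula.

In Section 5 we deduce the statement in the quotient space, [BPP, Theo. 1.4]. The counting statement [BPP, Theo. 1.5 (1)] assumes only that the skinning measures are finite and nonzero, and Example 5.3 shows that it is false in that generality. We prove it under a compactness assumption on one of the two convex sets. Error terms are not discussed.

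**General notation.** We write $\Delta_x$ for the unit Dirac mass at $x$, $\|\mu\|$ for the total mass of $\mu$, and $\mathcal C_c$ for continuous functions with compact support. We set $\overline X=X\cup\partial_\infty X$ and fix $o\in X$. The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$.

## 2. Negatively curved geometry

We use four standard facts about proper CAT(−1) spaces. See [BH] for background, and [PP1, §2] for the closest point map.

**(G1)** Given $R,\epsilon>0$, there is $T>0$ with the following property. If $z\in[x_0,y_0]$ is at distance at least $T$ from both endpoints, and $d(x,x_0),d(y,y_0)\le R$, then $d(z,[x,y])\le\epsilon$.

**(G2)** The geodesics joining two given disjoint compact subsets of $\overline X$ all meet a fixed ball.

**(G3)** If $\gamma_no\to a$ and $\gamma_n^{-1}o\to b$, with $a,b\in\partial_\infty X$, then $\gamma_n\to a$ uniformly on compact subsets of $\overline X-\{b\}$. This follows from the identity of Gromov products $(\gamma z|\gamma o)_o+(z|\gamma^{-1}o)_o=d(o,\gamma o)$.

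**(G4)** The closest point map to a nonempty closed convex set $D$ extends to a continuous proper map $P_D:\overline X-\partial_\infty D\to D$. Every geodesic from a point of $D$ to $z$ passes within a universal distance $c_0$ of $P_Dz$.

To check properness, suppose that $z_n\to\xi\in\partial_\infty D$ and $P_Dz_n\to p$. The geodesics from $P_Dz_n$ to $z_n$ converge to the ray $[p,\xi[\,\subset D$. This is impossible, since their points at time $1$ are at distance $1$ from $D$.

## 3. Potentials, Gibbs measures and skinning measures

### 3.1. Potentials and Gibbs cocycles

Set
$$A(x,y)=\int_x^y(\widetilde F-\delta).$$
This function is $\Gamma$-invariant, and $A(x,y)=A(x,z)+A(z,y)$ when $z\in[x,y]$. The next lemma is classical (compare [PPS, Lem. 3.2]). It is the only place where we use that $X$ is a tree or a manifold.

**Lemma 3.1.** *Under the assumptions of Theorem 1.1, $A$ is uniformly continuous on $X\times X$.*

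**Proof.** By reversing orientations, it suffices to compare $A(x,z)$ and $A(y,z)$ when $d(x,y)\le\epsilon\le1$. In a tree, they differ by at most $\epsilon\,\|\widetilde F-\delta\|_\infty$.

In a manifold, let $d_S$ be Sasaki's distance on $T^1X$, and let $d_1(u,v)=\max_{0\le r\le1}d(u(r),v(r))$. Since the curvature is pinched, these distances are Hölder-equivalent [Bal, p. 70], and $\mathsf g^r$ is $e^{b|r|}$-Lipschitz for $d_S$, for some $b>0$. Thus
$$|\widetilde F(u)-\widetilde F(v)|\le c\,\min\{d_S(u,v),d_1(u,v)\}^\kappa$$
for some $c,\kappa>0$. This remains true if Hölder-continuity refers to the distance $\int d(u(r),v(r))\,e^{-2|r|}dr$ of [BPP]. Indeed, cutting the integral at $|r|=-\frac1{2b}\ln d_S(u,v)$ bounds it, at small scales, by a constant times a power of $d_S$.

At a cost of $O(\epsilon)$, we shorten the longer of $[x,z]$ and $[y,z]$ at its origin, so that both have the same length $T$ and $d(x,y)\le2\epsilon$. If $T\le\sqrt\epsilon$, both integrals are $O(\sqrt\epsilon)$.

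Otherwise, let $u_s,v_s$ be the tangent vectors of the two segments at time $s$. Comparison with the hyperbolic plane gives $d_1(u_s,v_s)=O(\epsilon e^{-s})$ for $s\le T-1$. It also shows that the angle at $z$ is $O(\epsilon/\sinh T)=O(\sqrt\epsilon)$, so that $d_S(u_s,v_s)=O(\sqrt\epsilon)$ for $T-1\le s\le T$. Integrating gives $|A(x,z)-A(y,z)|=O(\epsilon^{\kappa/2})$. ∎

Since $X$ is geodesic, uniform continuity implies that
$$|A(x,y)-A(x',y')|\le c\,\big(1+d(x,x')+d(y,y')\big).\tag{3.1}$$
With additivity, it also implies that in the situation of (G1), for $T=T(R,\epsilon)$ large enough,
$$|A(x,y)-A(x,z)-A(z,y)|\le\epsilon.\tag{3.2}$$

Let $r\mapsto\xi_r$ be a ray ending at $\xi$. The *Gibbs cocycles* are
$$C^+_\xi(x,y)=\lim_{r\to+\infty}\big(A(y,\xi_r)-A(x,\xi_r)\big),\qquad C^-_\xi(x,y)=\lim_{r\to+\infty}\big(A(\xi_r,y)-A(\xi_r,x)\big).$$
For rays from $o$, Equation (3.2) gives Cauchy's criterion locally uniformly in $(\xi,x,y)$. Hence the limits exist and are continuous. By uniform continuity, they do not depend on the ray.

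For $\ell\in\mathcal GX$ with endpoints $\ell_\pm$, and $x,y\in X$, define
$$A_\ell(x,y)=C^+_{\ell_+}(z,x)+C^-_{\ell_-}(z,y),\qquad d_\ell(x,y)=\beta_{\ell_+}(x,z)+\beta_{\ell_-}(y,z),$$
where $z$ is a point of $\ell$. By additivity, the choice of $z$ does not matter. The function $A_\ell$ has two useful properties: it is the sum of a function of $x$ and a function of $y$, and it approximates $A$.

**Lemma 3.2.** *Fix $R>0$. As $t\to+\infty$, uniformly in $\ell\in\mathcal GX$, $x\in B(\ell(0),R)$ and $y\in B(\ell(t),R)$,*
$$A_\ell(x,y)-A(x,y)\to0\qquad\text{and}\qquad d_\ell(x,y)-d(x,y)\to0.$$

**Proof.** Take $z=\ell(t/2)$. By (3.2), each of the quantities
$$C^+_{\ell_+}(z,x)-A(x,z),\qquad C^-_{\ell_-}(z,y)-A(z,y),\qquad A(x,z)+A(z,y)-A(x,y)$$
tends uniformly to $0$. Their sum is $A_\ell(x,y)-A(x,y)$. The same argument applies with $d$ in place of $A$. ∎

### 3.2. The measures

The measures in Theorem 1.1 are built from two *Patterson densities* $(\mu^\pm_x)_{x\in X}$. These are finite measures on $\partial_\infty X$, whose support is the limit set $\Lambda\Gamma$, such that
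$$\gamma_*\mu^\pm_x=\mu^\pm_{\gamma x},\qquad d\mu^\pm_x(\xi)=e^{-C^\pm_\xi(x,y)}\,d\mu^\pm_y(\xi).$$

In Hopf's coordinates $(\ell_-,\ell_+,s)$, the *Gibbs measure* on $\mathcal GX$ is
$$d\widetilde m_F(\ell)=e^{-A_\ell(x,y)}\ d\mu^-_y(\ell_-)\,d\mu^+_x(\ell_+)\,ds.\tag{3.3}$$
For $x=y=o$ this is the usual definition. The right-hand side does not depend on $x,y\in X$, nor on the origin chosen for $s$ on each line.

Let $D$ be a nonempty proper closed convex set. Its *skinning measure* $\widetilde\sigma^\pm_D$ is the measure
$$e^{C^\pm_\xi(o,\,P_D\xi)}\,d\mu^\pm_o(\xi)\quad\text{on }\partial_\infty X-\partial_\infty D,\tag{3.4}$$
transported to $\check{\mathcal G}X$. For the sign $+$, the point $\xi$ is sent to the ray leaving $P_D\xi$ at time $0$ towards $\xi$. For the sign $-$, it is sent to the time reversal of this ray. For a family $\mathcal D$, we set $\widetilde\sigma^\pm_{\mathcal D}=\sum_{i\in I/\sim}\widetilde\sigma^\pm_{D_i}$.

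When a discrete group acts properly, an invariant measure $\widetilde\mu$ *induces* a measure $\mu$ on the quotient, characterised by $\int\sum_\gamma\phi\circ\gamma\ d\mu=\int\phi\,d\widetilde\mu$. This defines $m_F$ and $\sigma^\pm_{\mathcal D}$.

If $\phi^\pm$ are bounded Borel functions with compact support on $\mathcal GX$, the sums $\sum_\gamma\phi^\pm\circ\gamma$ are bounded. Mixing, applied to these sums, gives
$$\lim_{t\to+\infty}\sum_{\gamma\in\Gamma}\int\phi^-(\ell)\,\phi^+(\gamma^{-1}\mathsf g^t\ell)\,d\widetilde m_F(\ell)=\frac{\widetilde m_F(\phi^-)\ \widetilde m_F(\phi^+)}{\|m_F\|}.\tag{3.5}$$

## 4. Equidistribution of common perpendicular arcs

Fix two nonempty proper closed convex sets $D^\pm$. Let $\Omega^\pm=\overline X-\partial_\infty D^\pm$ and $P^\pm=P_{D^\pm}$. Let $\sigma^+$ on $\Omega^-$ and $\sigma^-$ on $\Omega^+$ be the measures (3.4) for $D^-$ and $D^+$ respectively.

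Let $\Gamma_*$ be the set of $\gamma\in\Gamma$ such that $D^-$ and $\gamma D^+$ have disjoint closures in $\overline X$. For $\gamma\in\Gamma_*$, let $[p_\gamma,q_\gamma]$ be their common perpendicular and $\lambda_\gamma$ its length. Then
$$p_\gamma=P^-q_\gamma,\qquad\gamma^{-1}q_\gamma=P^+(\gamma^{-1}p_\gamma).\tag{4.1}$$
Put
$$w_\gamma=e^{A(p_\gamma,q_\gamma)},\qquad\zeta_\gamma(t)=(q_\gamma,\ \gamma^{-1}p_\gamma,\ \lambda_\gamma-t)\ \in\ Z=\Omega^-\times\Omega^+\times\mathbb R.$$

**Theorem 4.1.** *Suppose that $A$ is uniformly continuous and that $m_F$ is finite and mixing. Then, as $t\to+\infty$, the measures $\nu_t=\sum_{\gamma\in\Gamma_*}w_\gamma\,\Delta_{\zeta_\gamma(t)}$ on $Z$ weak-star converge to*
$$\nu=\frac1{\|m_F\|}\ \sigma^+\otimes\sigma^-\otimes ds.$$

When $(q_\gamma,\gamma^{-1}p_\gamma)$ stays in a compact subset of $\Omega^-\times\Omega^+$, Equation (4.1) shows that $p_\gamma$ and $\gamma^{-1}q_\gamma$ are bounded. Then $d(o,\gamma o)=\lambda_\gamma+O(1)$, so each $\nu_t$ is locally finite.

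Step 1 reduces Theorem 1.1 to Theorem 4.1, and Steps 2 to 4 prove the latter.

### Step 1: Reduction.

By local finiteness, a compactly supported test function involves only finitely many pairs $(i,j)$ on either side of Theorem 1.1. We may thus fix one pair and take $D^-=D_i^-$ and $D^+=D_j^+$.

Send $z\in\Omega^-$ to the geodesic leaving $P^-z$ at time $0$ and ending at $z$. Send $z\in\Omega^+$ to the geodesic from $z$ that ends at $P^+z$ at time $0$. By (G4), these maps to $\check{\mathcal G}X$ are continuous and proper. Their product takes $(q_\gamma,\gamma^{-1}p_\gamma)$ to $(\alpha^-_{i,\gamma j},\alpha^+_{\gamma^{-1}i,j})$, and $\sigma^+\otimes\sigma^-$ to $\widetilde\sigma^+_{D^-}\otimes\widetilde\sigma^-_{D^+}$.

For a nonnegative $G\in\mathcal C_c(\Omega^-\times\Omega^+)$, set
$$\rho=\sum_{\gamma\in\Gamma_*}w_\gamma\,G(q_\gamma,\gamma^{-1}p_\gamma)\,\Delta_{\lambda_\gamma},\qquad c_G=\frac{(\sigma^+\otimes\sigma^-)(G)}{\|m_F\|}.$$
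Since $e^{\int_{p_\gamma}^{q_\gamma}\widetilde F}=w_\gamma e^{\delta\lambda_\gamma}$, we must show that $\int_{[0,t]}e^{\delta(s-t)}d\rho(s)$ tends to $c_G/\delta$.

By Theorem 4.1, the translate of $\rho$ by $-t$ weak-star converges to $c_G\,ds$. So for every $\tau>0$,
$$\int_{]t-\tau,\,t]}e^{\delta(s-t)}\,d\rho(s)\ \longrightarrow\ c_G\int_{-\tau}^0e^{\delta s}\,ds.\tag{4.2}$$
The same convergence gives $\sup_t\rho([t,t+1])<+\infty$. As $\delta>0$, the integral over $[0,t-\tau]$ is therefore $O(e^{-\delta\tau})$, uniformly in $t$. It remains to let $\tau\to+\infty$.

### Step 2: An exact formula.

Take nonnegative functions $f^\pm\in\mathcal C_c(\Omega^\pm)$ and $h^\pm\in\mathcal C_c(\mathbb R)$, such that the support $K^\pm$ of $f^\pm$ does not contain $\Lambda\Gamma$. We call
$$\Psi=f^-\otimes f^+\otimes(h^-*h^+)\in\mathcal C_c(Z)$$
an *elementary function*. Choose compact sets $U^\pm\subset\partial_\infty X-K^\pm$ with $\mu_o^\pm(U^\pm)>0$, and let $u^\pm=\mathbb 1_{U^\pm}/\mu_o^\pm(U^\pm)$. Our test functions are
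$$
\begin{aligned}
\phi^-(\ell)&=u^-(\ell_-)\ f^-(\ell_+)\ h^-\big(\beta_{\ell_+}(P^-\ell_+,\ell(0))\big)\ e^{A_\ell(P^-\ell_+,\ o)},\\
\phi^+(\ell)&=u^+(\ell_+)\ f^+(\ell_-)\ h^+\big(\beta_{\ell_-}(P^+\ell_-,\ell(0))\big)\ e^{A_\ell(o,\ P^+\ell_-)}.
\end{aligned}
$$
Here and below, a product is $0$ when the argument of $f^\pm$ lies outside $K^\pm$.

By (G2), the lines joining $U^\pm$ and $K^\pm$ meet a fixed ball. Since $P^\pm K^\pm$ is compact, the factor $h^\pm$ confines $\ell(0)$ to a bounded set. Hence $\phi^\pm$ is bounded and has compact support.

We have $A_\ell(P^-\ell_+,o)-A_\ell(o,o)=C^+_{\ell_+}(o,P^-\ell_+)$, and there is a symmetric identity for $\phi^+$. Equations (3.3) and (3.4) thus give
$$\widetilde m_F(\phi^\mp)=\sigma^\pm(f^\mp)\int h^\mp(s)\,ds.$$
Denote by $I_\gamma(t)$ the integral in (3.5). That equation becomes
$$\lim_{t\to+\infty}\sum_{\gamma\in\Gamma}I_\gamma(t)=\nu(\Psi).\tag{4.3}$$

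**Lemma 4.2.** *For all $\gamma\in\Gamma$ and $t\in\mathbb R$,*
$$I_\gamma(t)=\iint e^{A_\ell(x,y)}\ \Psi\big(\gamma\eta,\ \gamma^{-1}\xi,\ d_\ell(x,y)-t\big)\ u^-(\xi)\,u^+(\eta)\ d\mu^-_o(\xi)\,d\mu^+_o(\eta),$$
*where $\ell$ is the line from $\xi$ to $\gamma\eta$, $x=P^-(\gamma\eta)$ and $y=\gamma P^+(\gamma^{-1}\xi)$.*

**Proof.** Write $\ell_-=\xi$ and $\ell_+=\gamma\eta$, and use the time parameter $s=\beta_{\ell_+}(x,\ell(0))$. By (3.3) with the pair of points $(\gamma o,o)$,
$$d\widetilde m_F(\ell)=e^{-A_\ell(\gamma o,\,o)}\,d\mu^-_o(\xi)\,d\mu^+_o(\eta)\,ds.$$
Since $\beta_{\ell_-}(y,\ell(t))=d_\ell(x,y)-t-s$, equivariance gives
$$
\begin{aligned}
\phi^-(\ell)&=u^-(\xi)\,f^-(\gamma\eta)\,h^-(s)\,e^{A_\ell(x,\,o)},\\
\phi^+(\gamma^{-1}\mathsf g^t\ell)&=u^+(\eta)\,f^+(\gamma^{-1}\xi)\,h^+\big(d_\ell(x,y)-t-s\big)\,e^{A_\ell(\gamma o,\,y)}.
\end{aligned}
$$
As $A_\ell$ is a sum of functions of one variable,
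$$A_\ell(x,o)+A_\ell(\gamma o,y)-A_\ell(\gamma o,o)=A_\ell(x,y).$$
Integrating in $s$ produces the convolution. ∎

### Step 3: Comparison with the common perpendiculars.

Lemma 4.2 expresses $I_\gamma(t)$ as an average over $U^-\times U^+$ for a probability measure. We now show that for large $t$, the quantity being averaged is almost constant.

**Lemma 4.3.** *Let $L$ be a compact neighbourhood of the support of $\Psi$, and let $\epsilon>0$. For all large enough $t$, we have $I_\gamma(t)=0$ for every $\gamma\notin\Gamma_*$, and*
$$\big|I_\gamma(t)-w_\gamma\,\Psi(\zeta_\gamma(t))\big|\le\epsilon\,w_\gamma\,\mathbb 1_L(\zeta_\gamma(t))\quad\text{for every }\gamma\in\Gamma_*.$$

**Proof.** Suppose that the claim fails along a sequence $(\gamma_n,t_n)$ with $t_n\to+\infty$. We abbreviate the index $\gamma_n$ to $n$. After extraction, $\gamma_no\to a$ and $\gamma_n^{-1}o\to b$ in $\overline X$, and one of the following holds for all $n$:

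(i) $I_n(t_n)\ne0$;

(ii) $\gamma_n\in\Gamma_*$ and $\Psi(\zeta_n(t_n))\ne0$.

We first check that in both cases
$$d(o,\gamma_no)=t_n+O(1),\qquad a\in K^-\cap\partial_\infty X,\qquad b\in K^+\cap\partial_\infty X.\tag{4.4}$$

In case (i), choose $\ell_n$ such that $\phi^-(\ell_n)\ne0$ and $\phi^+(\ell_n')\ne0$, where $\ell'_n=\gamma_n^{-1}\mathsf g^{t_n}\ell_n$. The points $\ell_n(0)$ and $\ell'_n(0)$ are bounded. So $\gamma_no$ is at bounded distance from $\ell_n(t_n)$, and $\gamma_n^{-1}o$ is at bounded distance from $\ell'_n(-t_n)$. This gives the distance estimate, and also $a=\lim(\ell_n)_+\in K^-$ and $b=\lim(\ell'_n)_-\in K^+$.

In case (ii), the sequences $p_n$, $\gamma_n^{-1}q_n$ and $\lambda_n-t_n$ are bounded. This gives the distance estimate, and also $a=\lim q_n\in K^-$ and $b=\lim\gamma_n^{-1}p_n\in K^+$.

By (4.4), we have $a\notin U^-\cup\overline{D^-}$ and $b\notin U^+\cup\overline{D^+}$. Hence (G3) shows that
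$$\gamma_n\to a\ \text{ uniformly on }U^+\cup\overline{D^+},\qquad\gamma_n^{-1}\to b\ \text{ uniformly on }U^-\cup\overline{D^-}.$$
In particular $\gamma_n\in\Gamma_*$ for large $n$.

We now use the notation of Lemma 4.2 with $\gamma=\gamma_n$. All limits and bounds below are uniform in $(\xi,\eta)\in U^-\times U^+$. Both $q_n$ and $\gamma_n\eta$ tend to $a$, and both $\gamma_n^{-1}p_n$ and $\gamma_n^{-1}\xi$ tend to $b$. By (4.1) and the continuity of $P^\pm$,
$$p_n,\ x\ \longrightarrow\ P^-a,\qquad\gamma_n^{-1}q_n,\ \gamma_n^{-1}y\ \longrightarrow\ P^+b.\tag{4.5}$$

By (G2), applied to $\ell$ and to $\gamma_n^{-1}\ell$, the line $\ell$ passes at bounded distance from $o$ and from $\gamma_no$. For large $n$ it does so in this order. Otherwise $\gamma_no$ would stay close to rays from $o$ to $U^-$ along a subsequence, forcing $a\in U^-$.

Lemma 3.2 therefore applies to $x$ and $y$. By (4.5), $d(x,p_n)$ and $d(y,q_n)$ tend to $0$. The uniform continuity of $A$ then gives
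$$e^{A_\ell(x,y)}/w_n\to1,\qquad d_\ell(x,y)-\lambda_n\to0.$$

By (4.4) and (4.5), we may assume that $\lambda_n-t_n$ converges to some $r\in\mathbb R$. Then both $\zeta_n(t_n)$ and the argument of $\Psi$ in Lemma 4.2 converge to $\zeta=(a,b,r)$. Consequently
$$I_n(t_n)/w_n\to\Psi(\zeta)\qquad\text{and}\qquad\Psi(\zeta_n(t_n))\to\Psi(\zeta).$$
In either case (i) or (ii), $\zeta$ is a limit of points where $\Psi\ne0$. So $\zeta_n(t_n)\in L$ for large $n$. The claimed inequality thus holds for large $n$, a contradiction. ∎

### Step 4: Conclusion.

Lemma 4.3 with $\epsilon=\frac12$ gives $\nu_t(\{\Psi\ge1\})\le2\sum_\gamma I_\gamma(t)$ for large $t$. The right-hand side is bounded by (4.3). Every point of $Z$ has a neighbourhood on which some elementary function is at least $1$. Hence
$$\limsup_{t\to+\infty}\nu_t(L)<+\infty\quad\text{for every compact }L\subset Z.\tag{4.6}$$

Summing Lemma 4.3 over $\gamma$ gives, for every $\epsilon>0$ and large $t$,
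$$\Big|\sum_{\gamma\in\Gamma}I_\gamma(t)-\nu_t(\Psi)\Big|\le\epsilon\,\nu_t(L).$$
By (4.3) and (4.6), we obtain $\nu_t(\Psi)\to\nu(\Psi)$ for every elementary $\Psi$.

Every function in $\mathcal C_c(Z)$ is a uniform limit of linear combinations of elementary functions, with supports in a fixed compact set. To see this, approximate it by sums of products, use partitions of unity on $\Omega^\pm$, and let $h^-$ run through an approximate identity. By (4.6), the convergence extends to all of $\mathcal C_c(Z)$. This proves Theorem 4.1, hence Theorem 1.1. ∎

**Remark 4.4.** (1) Equation (4.2) does not use the sign of $\delta$. It gives the version for lengths in $]t-\tau,t]$, which is [BPP, Theo. 11.3].

(2) Let $X$ be a simplicial tree, $o$ a vertex and $D^\pm$ simplicial subtrees. If the Gibbs measure is finite and mixing for the discrete time flow, the proof applies with $\mathbb Z$ and its counting measure as the time axis. The integral $\int_{-\infty}^0e^{\delta s}ds$ becomes a geometric series. The factor $\delta$ in Theorem 1.1 is thus replaced by $1-e^{-\delta}$, as in [BPP, §11.4].

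## 5. Equidistribution and counting in quotient spaces

We keep the assumptions of Theorem 1.1. Let $\mathcal D^\pm=(\gamma D^\pm)_{\gamma\in\Gamma/\Gamma^\pm}$, where $\Gamma^\pm$ is the stabiliser of $D^\pm$. The common perpendiculars in $\Gamma\backslash X$ are indexed by the double cosets $[\gamma]\in\Gamma^-\backslash\Gamma_*/\Gamma^+$, with multiplicities $m_\gamma=1/\operatorname{Card}(\Gamma^-\cap\gamma\Gamma^+\gamma^{-1})$. Let $v_\gamma^\pm\in\Gamma\backslash\check{\mathcal G}X$ be the images of the two parametrisations of $[p_\gamma,q_\gamma]$. Set
$$M_t=\sum_{[\gamma]:\ \lambda_\gamma\le t}m_\gamma\ e^{\int_{p_\gamma}^{q_\gamma}\widetilde F}\ \Delta_{v^-_\gamma}\otimes\Delta_{v^+_\gamma},\qquad\mathcal N(t)=\|M_t\|.$$

**Corollary 5.1** ([BPP, Theo. 1.4]). *As $t\to+\infty$, the measures $\delta\,\|m_F\|\,e^{-\delta t}M_t$ weak-star converge to $\sigma^+_{\mathcal D^-}\otimes\sigma^-_{\mathcal D^+}$.*

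**Proof.** The group $\Gamma\times\Gamma$ acts on the indices in Theorem 1.1 by $(g,g')(i,j,\gamma)=(gi,g'j,g\gamma g'^{-1})$. The orbits correspond to the double cosets, and the stabilisers have order $1/m_\gamma$. So the sum in Theorem 1.1 induces $M_t$. Passing to induced measures is weak-star continuous. ∎

To count, one must also prevent the mass from escaping to infinity.

**Corollary 5.2.** *Suppose that $\sigma^+_{\mathcal D^-}$ and $\sigma^-_{\mathcal D^+}$ are finite and nonzero. Suppose also that the points $\gamma^{-1}q_\gamma$ stay in a compact set modulo $\Gamma^+$, as is the case when $\Gamma^+\backslash\partial D^+$ is compact. Then*
$$\mathcal N(t)\sim\frac{\|\sigma^+_{\mathcal D^-}\|\ \|\sigma^-_{\mathcal D^+}\|}{\delta\,\|m_F\|}\ e^{\delta t}.$$

By symmetry, the compactness assumption may be made on the side of $D^-$ instead.

**Proof.** We use the classical shadow argument. Every double coset has a representative with $d(q_\gamma,\gamma o)\le R$, for a fixed $R$, and we consider only such $\gamma$. In particular the $v_\gamma^+$ stay in a compact set. Let $E_r=\{x:d(x,\Gamma o)\ge r\}$. By Corollary 5.1, it suffices to show that the terms with $p_\gamma\in E_r$ contribute at most $\epsilon_re^{\delta t}+O(1)$ to $\mathcal N(t)$, where $\epsilon_r\to0$ as $r\to+\infty$.

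Let $S_\gamma$ be the set of $\xi\in\partial_\infty X$ such that $[p_\gamma,\xi[$ meets $B(\gamma o,R)$. Take two compact sets of positive $\mu_o^+$-measure with disjoint open neighbourhoods in $\overline X$. The point $\gamma^{-1}p_\gamma$ lies outside one of these neighbourhoods. So by (G2), after increasing $R$, the masses $\mu^+_{\gamma o}(S_\gamma)$ have a positive lower bound.

Fix an integer $n_0>2R+c_0$. By local finiteness, only finitely many double cosets have $\lambda_\gamma<n_0$. Suppose that $\lambda_\gamma\ge n_0$. Let $\xi\in S_\gamma$ and $z\in[p_\gamma,\xi[\,\cap B(\gamma o,R)$. Then $d(z,D^-)\ge\lambda_\gamma-2R>c_0$, so $\xi\in\Omega^-$.

By (G4), some point $z'$ of this ray is within $c_0$ of $P^-\xi$. The distance to $D^-$ is nondecreasing along the ray, so $z'$ comes before $z$. Therefore
$$\lambda_\gamma-2R\le d(z,z')+c_0\le\lambda_\gamma+2R-d(p_\gamma,z')+c_0,$$
and $d(p_\gamma,P^-\xi)\le R'=4R+2c_0$. By (3.1),
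$$C^+_\xi(\gamma o,P^-\xi)=C^+_\xi(z,p_\gamma)+O(1)=A(p_\gamma,q_\gamma)+O(1).$$
Integrating the exponential against $\mu^+_{\gamma o}$ on $S_\gamma$ gives $w_\gamma\le C\,\sigma^+(S_\gamma)$ for a constant $C$.

For $n\ge n_0$, let $\Gamma_{n,r}$ be the set of our $\gamma$ with $n\le\lambda_\gamma<n+1$ and $p_\gamma\in E_r$. If $\gamma\in\Gamma_{n,r}$ and $\xi\in S_\gamma$, then $\gamma o$ is at bounded distance from the point at time $n$ on $[P^-\xi,\xi[$. By discreteness, there is a constant $C'$ such that
$$\sum_{\gamma\in\Gamma_{n,r}}\mathbb 1_{S_\gamma}\le C'\,\mathbb 1_{E_{r-R'}}\circ P^-.$$
Integrating over $\Gamma^-\backslash\Omega^-$, for the measure induced by $\sigma^+$, we get
$$\sum_{\gamma\in\Gamma^-\backslash\Gamma_{n,r}}w_\gamma\le CC'\,\sigma^+_{\mathcal D^-}\big(\{v:v(0)\in\Gamma\backslash E_{r-R'}\}\big).$$
The right-hand side does not depend on $n$, and it tends to $0$ as $r\to+\infty$. Multiplying by $e^{\delta(n+1)}$ and summing over $n\le t$ gives the required bound. ∎

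**Example 5.3.** The compactness assumption in Corollary 5.2 cannot simply be dropped.

Let $Y$ be the ladder with vertices $x_n,y_n$ for $n\ge0$, and with edges $x_nx_{n+1}$, $y_ny_{n+1}$ and $x_ny_n$ of length $1$. Attach three loops at $x_0$, of lengths $1$, $1$ and $\sqrt2$. Let $X$ be the universal cover, $\Gamma$ the covering group, $o$ a lift of $x_0$, and $F=0$. The exponent $\delta$ is finite, and the two unit loops give $\delta\ge\ln3$.

Patterson's construction [Pat] gives a density such that $\|\mu_x\|$ is the limit of $Q_x(s)/Q_o(s)$ along a sequence $s\downarrow\delta$, where
$$Q_x(s)=\sum_{\gamma\in\Gamma} h(d(x,\gamma o))\,e^{-s\,d(x,\gamma o)}.$$
The positive function $h$ grows slowly, so that $h(r+k)\le c\,(9/8)^kh(r)$ for all $r,k\ge0$.

Let $x$ be a lift of $x_n$ or $y_n$, with $n\ge1$. Cut $[x,\gamma o]$ at its first point in $\Gamma o$. The initial part has integer length $k\ge n$, and there are at most $3\cdot2^{k-1}$ such parts of length $k$. Hence
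$$\|\mu_x\|\le c\sum_{k\ge n}3\cdot2^{k-1}\,(9/8)^k\,3^{-k}=O\big((3/4)^n\big).$$

By (3.3), the Gibbs mass carried by an oriented edge with origin $x$ is at most its length times $\|\mu_x\|^2$. So $m_F$ is finite. In a CAT(−1) space, a finite Bowen–Margulis measure is mixing if the lengths of closed geodesics generate a dense subgroup of $\mathbb R$ [Rob, Théo. 3.1]. The loops of lengths $1$ and $\sqrt2$ ensure this here.

Let $D^-$ and $D^+$ be lifts of the two rails $x_0x_1\cdots$ and $y_0y_1\cdots$. Their translates form locally finite families. The skinning mass above a vertex $x$ is at most $\|\mu_x\|$, so both skinning measures are finite. They are nonzero because $\Lambda\Gamma$ is not a single point. However, every rung is a common perpendicular of length $1$. Thus $\mathcal N(t)=+\infty$ for all $t\ge1$.
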